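\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rcr}{\overline{\mathrm{cr}}}
\newcommand{\nus}{\overline{\nu}^*}

\title{The Rectilinear Crossing Number of $K_{28}$ is $7234$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\it ``A threefold cord is not quickly broken.''}\\
Ecclesiastes 4:12
\end{center}

\begin{abstract}
The rectilinear crossing number of $K_n$ is the least number of crossings
among the segments joining $n$ points in general position in the plane. It
is known for $n\le27$ and for $n=30$. Since 2008 the first open value, that
of $K_{28}$, has been known to be 7233 or 7234. We prove, without a
computer, that it is 7234. We also raise the lower bound on the rectilinear
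crossing constant, which is Sylvester's four point constant, from $0.379972$
to $0.380033$. This exceeds even the bound $0.380029$ that was known for
3-decomposable drawings, and it shows that the decimal expansion of the
constant begins $0.380$.
\end{abstract}

\section{Introduction and History}

Four points in general position contribute a crossing to a straight-line
drawing of a complete graph exactly when they are in convex position. The
search for good drawings is therefore a finite form of a question of
Sylvester: how rarely can four points form a convex quadrilateral?

\begin{definition}
Let $P$ be a set of points in the plane, no three collinear. Then $\rcr(P)$
is the number of crossing pairs of segments with endpoints in $P$. The
\textbf{rectilinear crossing number} $\rcr(K_n)$ is the minimum of $\rcr(P)$
over all such sets of $n$ points.
\end{definition}

\subsection{Some General Results}

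When edges may be curved, the crossing number of $K_n$ is given by the
Harary--Hill formula, which was proved this year (see \cite{Ba}). For
straight edges no formula has been conjectured. Scheinerman and Wilf
\cite{SW} showed that
\[
\nus=\lim_{n\to\infty}\rcr(K_n)\Big/\binom n4
\]
is the infimum, over open sets of finite area, of the probability that four
random points are in convex position. The best lower bounds rest on a
connection with $k$-sets found by \'Abrego and Fern\'andez-Merchant
\cite{AF} and by Lov\'asz, Vesztergombi, Wagner and Welzl \cite{LVWW}.

\subsection{Exact Values and Bounds for $\rcr(K_n)$}

Brodsky, Durocher and Gethner \cite{BDG} proved that $\rcr(K_{10})=62$ and
deduced that $\nus\ge0.3001$. The exact values were later extended to all
$n\le27$, notably by Aichholzer, Garc\'ia, Orden and Ramos \cite{AGOR} and
by \'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos and Salazar
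\cite{ACFLS12}. Cetina, Hern\'andez-V\'elez, Lea\~nos and Villalobos
\cite{CHLV} settled $n=30$. More recent exact results, such as \cite{GHL},
concern symmetric drawings. Table~\ref{tab:known} shows the situation
\cite{Ai,OEIS}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccccc|}\hline
$n$&10&11&$\cdots$&26&27&28&29&30\\ \hline
$\rcr(K_n)$&62&102&$\cdots$&5250&6180&\textit{7233 or 7234}&\textit{open}&9726\\ \hline
\end{tabular}
\caption{Previously known values.}\label{tab:known}
\end{table}

The best asymptotic bounds, from \cite{ACFLS12} and \cite{ADFGH}, have been
\[
0.379972<\frac{277}{729}\le\nus<0.380450 .
\]
A point set is \emph{3-decomposable} if it has three equal parts, each of
which lies between the other two in some projection. For such sets \'Abrego
et al.\ \cite{ACFLS10} obtained the larger constant
$\frac2{27}(15-\pi^2)=0.380029\ldots$, and they conjectured that optimal
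sets are 3-decomposable whenever $3\mid n$.

We prove that $\rcr(K_{28})=7234$ (Theorem~\ref{thm:main}) and, with no
structural hypothesis, that $\nus>0.380033$ (Theorem~\ref{thm:asym}).

\section{Outline of the Proof that $\rcr(K_{28})=7234$}

\begin{enumerate}
\item A set of 28 points with at most 7233 crossings attains the bound of
\cite{AGOR} on $(\le k)$-sets for all $k\le12$, and it has 64 halving edges.
\item Such a set consists of three arms of 10, 9 and 9 points. As a
direction of projection rotates, the six innermost points of each arm
reverse their order within the four middle positions.
\item The rotation divides into 24 slots, for which the arms compete. The 64
halving edges leave room for waste in only one slot.
\item We list the ways in which an arm can reverse without waste. At least
two arms are on the list, and no two listed arms leave room for a third.
\item A drawing with 7234 crossings is known \cite{Ai}.
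\end{enumerate}

Section~\ref{sec:asym} proves an approximate form of the three-arm structure
for large $n$ and derives the asymptotic bound from it. It does not depend
on Section~\ref{sec:proof}.

\section{A Toolbox of Swaps}

\subsection{Definitions}

Let $|P|=n$. After a small perturbation, no two lines spanned by $P$ are
parallel. A direction $\theta$ orders $P$ by projection. The position of a
point is its \textbf{rank}, and an initial segment of the order is a
\textbf{prefix}. Following Goodman and Pollack \cite{GP}, we let $\theta$
rotate. The order changes by \textbf{$k$-swaps}, which exchange the points
of ranks $k$ and $k+1$. Each pair swaps once in every half-turn, and
opposite directions give opposite orders.

The edge joining the points of a $k$-swap has \textbf{level} $\min(k,n-k)$.
Swaps and edges with $k=n/2$ are \textbf{halving}. For $k<n/2$ let $N_k(P)$
be the number of edges of level at most $k$. Equivalently, it is the number
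of $j$-swaps with $j\le k$ in a full turn. For even $n$, the identity of
\cite{AF,LVWW} reads
\begin{equation}\label{eq:id}
\rcr(P)=\sum_{k<n/2}(n-2k-1)N_k(P)-\frac34\binom n3 .
\end{equation}
With $x^+=\max(x,0)$, define
\[
D_k(P)=N_k(P)-\sum_{j=1}^k\bigl(3j+(3j-n)^+\bigr).
\]

A vertex $p$ of the convex hull is first in some direction, and during a
half-turn from there its rank grows at each of its swaps. So $p$ lies on two
edges of each level less than $n/2$. The directions in which its rank is at
most $\kappa$ form an open arc $J_\kappa(p)$. This arc is a half circle if
$\kappa=n/2$ and is shorter if $\kappa<n/2$.

\subsection{Frames}

Let $2\le\kappa<n/2$. A \textbf{$\kappa$-frame} consists of three hull
vertices $a,b,c$ and open half circles $H_p\supseteq J_\kappa(p)$, for
$p=a,b,c$, that cover the circle of directions. We require that
$P'=P\setminus\{a,b,c\}$ has no swap at their endpoints. Frames exist: for
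every hull vertex $p$, choose a generic open half circle containing the
closure of $J_\kappa(p)$. These half circles cover the circle, and by
Helly's theorem three of them do.

The \textbf{sector} $S_a$ is the closed arc outside $H_b\cup H_c$, and
$S_b,S_c$ are defined likewise. The sectors alternate with the three
\textbf{overlaps} $H_p\cap H_q$. Opposite each sector lies the closure of an
overlap. Two sectors and the overlap between them form a closed half circle.
Let $U$ be the set of directions that lie in at most one of the three arcs
$J_\kappa(p)$. It contains the sectors.

\begin{remark}\label{rem:front}
Suppose that $q$ has rank at most $\kappa-2$ in $P'$ in the direction
$\theta$. Any of $a,b,c$ that precede $q$ have rank at most $\kappa$ in $P$.
Hence at most two of them precede $q$, and $q$ has rank at most $\kappa$ in
$P$. If $\theta\in S_a$, only $a$ can precede $q$.
\end{remark}

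For $1\le j<\kappa$, let $g(j)$ count the $j$-swaps of $P'$ in $U$, and put
$e(j)=g(j)-(3j-|P'|)^+$. Let $I_p(j)$ be the set of points whose rank in
$P'$ is at most $j$ throughout $S_p$. The next lemma is the induction of
\cite{AGOR} with its error term retained.

\begin{lemma}[Peeling Lemma]\label{lem:peel}
The sets $I_a(j),I_b(j),I_c(j)$ are disjoint, and
\[
e(j)\ge\min(3j,|P'|)-\sum_p|I_p(j)|\ge0 .
\]
Moreover, $D_k(P)\ge D_{k-2}(P')+e(k-1)$ for $2\le k\le\kappa$. In
particular, $D_k(P)\ge0$ for all $k<n/2$.
\end{lemma}
\begin{proof}
Any two sectors contain opposite directions, and $j\le|P'|/2$. This gives
disjointness. Of the first $j$ points at one end of $S_p$, each point not in
$I_p(j)$ leaves the first $j$ positions by a $j$-swap in $S_p$. Thus
$g(j)\ge3j-\sum_p|I_p(j)|$, which proves the first inequality. The second
holds because the sets are disjoint and have at most $j$ points each.

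At least $6k-3$ edges of level at most $k$ meet $\{a,b,c\}$. By
Remark~\ref{rem:front}, every $j$-swap of $P'$ with $j\le k-2$ is counted in
$N_k(P)$. So is every $(k-1)$-swap of $P'$ in $U$, since otherwise two of
$a,b,c$ would precede it and have rank at most $k$. Hence
$N_k(P)\ge6k-3+N_{k-2}(P')+g(k-1)$, which is the stated inequality for
$D_k$. The last assertion follows by induction from $D_0=0$ and $D_1\ge0$.
\end{proof}

\subsection{Configurations of Swaps}

The first lemma is a form of Lov\'asz's lemma \cite{Lo}.

\begin{lemma}[Cut Lemma]\label{lem:cut}
Let $X$ be a prefix in the direction $\theta$, and let $|X|\le k\le n-|X|$.
In a half-turn from $\theta$ there are exactly $|X|$ $k$-swaps between $X$
and $P\setminus X$.
\end{lemma}
\begin{proof}
Each such swap lowers the number of points of $X$ among the first $k$ by
one. No other swap changes this number, and it goes from $|X|$ to $0$.
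\end{proof}

\begin{lemma}[Conflict Lemma]\label{lem:conflict}
Let all of $X$ precede all of $Y$ in the direction $\theta$, and consider a
half-turn from $\theta$. Give a $k$-swap within $X$ or within $Y$ the
\textbf{address} $(x,y)$ if the first $k$ points include $x$ points of $X$
and $y$ points of $Y$. Then a swap within $X$ and a swap within $Y$ never
have the same address.
\end{lemma}
\begin{proof}
Suppose that both have address $(x,y)$, and consider two statements: the
$y$th point of $Y$ precedes the $x$th point of $X$; the $(y+1)$st point of
$Y$ precedes the $(x+1)$st point of $X$. Each statement, once true, stays
true. Only the first holds at the swap within $X$, and only the second holds
at the swap within $Y$. So neither swap can be the earlier one.
\end{proof}

Label some points $1,2,\ldots$ in their initial order, and let the letter
$\sigma_g$ exchange the $g$th and $(g+1)$st of them. Words are read from
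left to right. A word is \textbf{reduced} if it swaps no pair twice. An
order has an \textbf{ascent} at $g$ if its $g$th entry is smaller than the
next one, and a \textbf{descent} otherwise.

A \textbf{run at $g$} is a reduced word that alternates between $\sigma_g$
and letters $\sigma_{g\pm1}$, beginning and ending with $\sigma_g$. Reduced
words on three or four points have length at most three or six,
respectively. So there are five runs, listed in Table~\ref{tab:runs}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}\hline
Run&Word&Result&Needs ascents at&Leaves descents at\\ \hline
$M_g$&$\sigma_g$&$wyxz$&$g$&$g$\\
$L_g$&$\sigma_g\sigma_{g-1}\sigma_g$&$yxwz$&$g-1,\ g$&$g-1,\ g$\\
$R_g$&$\sigma_g\sigma_{g+1}\sigma_g$&$wzyx$&$g,\ g+1$&$g,\ g+1$\\
$F_g$&$\sigma_g\sigma_{g-1}\sigma_g\sigma_{g+1}\sigma_g$&$yzxw$&$g-1,\ g$&$g,\ g+1$\\
$F'_g$&$\sigma_g\sigma_{g+1}\sigma_g\sigma_{g-1}\sigma_g$&$zywx$&$g,\ g+1$&$g-1,\ g$\\ \hline
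\end{tabular}
\caption{The runs at $g$, acting on entries $wxyz$ in positions
$g-1,\ldots,g+2$.}\label{tab:runs}
\end{table}

\section{The Proof}\label{sec:proof}

Throughout this section we suppose that $|P|=28$ and $\rcr(P)\le7233$. The
13-, 14- and 15-swaps, and their edges, are called \textbf{central}.

\subsection{Arms and Slots}

\begin{lemma}\label{lem:tight}
We have $D_k(P)=0$ for $k\le12$. There are 129 central edges, of which 64
are halving.
\end{lemma}
\begin{proof}
If there are $h$ halving edges, then \eqref{eq:id} becomes
$\rcr(P)=7297-h+\sum_{k\le12}(27-2k)D_k$. There are $129-D_{12}$ central
edges. A 13-swap or a 15-swap occurs between any two consecutive halving
swaps, so $2h\le129$. Since all $D_k\ge0$, the lemma follows.
\end{proof}

The next two lemmas have counterparts for $n=30$ in \cite{CHLV}.

\begin{lemma}\label{lem:arms}
The hull of $P$ is a triangle $abc$. The set $P$ splits into \textbf{arms}
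$A\ni a$, $B\ni b$, $C\ni c$ of sizes $10,9,9$. For the frame
$H_p=J_{14}(p)$, each arm is a prefix throughout its sector. At a halving
swap of its hull vertex, an arm lies between the other two.
\end{lemma}
\begin{proof}
The hull is a triangle because $D_1=0$. Apply the Peeling Lemma to the
stated frame with $\kappa=10$. It gives $e(j)=0$ for $j\le9$. So each
$I_p(8)$ has eight points, and the sets $I_p(9)\supseteq I_p(8)$ partition
the 25 points of $P'$. Their sizes are $9,8,8$, and each is a prefix of $P'$
throughout its sector. Inside $S_p$ the other two hull vertices have rank
greater than 14, so $p$ is first and $I_p(9)\cup\{p\}$ is a prefix of $P$.
These are the arms. Finally, the halving swaps of $p$ occur at the ends of
$H_p$, which are opposite directions lying in the other two sectors.
\end{proof}

For each arm $X$ fix a direction $\theta_X$ inside its sector. The last six
points of $X$ in this direction form the \textbf{inner class} $Q_X$; label
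them $1,\ldots,6$ in order. The other three or four points form the
\textbf{outer class} $O_X$.

\begin{lemma}\label{lem:classes}
All 57 edges within classes are central, and 40 of them are halving. No
central edge joins $O_X$ to another arm.
\end{lemma}
\begin{proof}
By the Cut Lemma, $3\cdot28/2=42$ central edges join different arms, and 14
of them are halving. Likewise $3|O_X|$ central edges leave $O_X$, and
$|O_X|$ of them are halving. This covers all central edges between classes.
As $42+30+57=129$, no edge has been counted twice and every edge within a
class is central. Of the 64 halving edges, $14+10=24$ join different
classes.
\end{proof}

Identify opposite directions. The 24 halving swaps between classes divide
the circle into 24 \textbf{slots}.

Follow an arm $X$ for a half-turn from $\theta_X$. For $X=B,C$, choose the
sense of rotation so that $A$ is in front when the hull vertex of $X$ makes
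its halving swap. For $X=A$ we may use either sense. The swaps within $Q_X$
form a reduced word taking $123456$ to $654321$. The \textbf{target} is the
number of points of $Q_X$ among the first 14. Since all these swaps are
central, the letter $\sigma_g$ occurs only when the target is $g-1$, $g$ or
$g+1$.

\begin{lemma}\label{lem:target}
In unit steps, the target falls from $6$ to $1$, rises to $c_X$, and falls
to $0$. Here $c_A=5$ and $c_B=c_C=4$.
\end{lemma}
\begin{proof}
The target falls at each halving swap of $Q_X$ with another arm, and it
rises at each of the $|O_X|$ halving swaps with $O_X$.

The rank of a point $o\in O_X$ decreases only in swaps within $O_X$, which
are central. So its rank lies in $[13,16]$ during a single interval, in
which it passes no point of another arm. Any two of these intervals meet,
since the two points swap centrally. Hence the number of points of other
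arms in front of $o$ during its interval is the same for all $o$. The hull
vertex shows that this number is $14-c_X$.

The number of points of other arms among the first 14 never decreases, and
it grows whenever the target falls. We have shown that it equals $14-c_X$ at
every rise. So the rises are consecutive, and they lead from $c_X-|O_X|=1$
to $c_X$.
\end{proof}

The slots with targets $1,\ldots,c_X$ in the rising part are the
\textbf{middle slots} of $X$. Letters before them are \textbf{early}, and
letters after them are \textbf{late}. These make up the two \textbf{sides}
of $X$.

Let $X,Y,Z$ be the three arms. Across the sector of $Z$ the order changes
from $ZXY$ to $ZYX$. So between the middle slots of $X$ and those of $Y$
there are $T=14-|Z|$ halving swaps of $Q_X$ with $Q_Y$. They bound $T-1$
\textbf{side slots}, in which a side of $X$ \textbf{faces} a side of $Y$.
The early sides of $B$ and $C$ face $A$, with $T=5$. Their late sides face
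each other, with $T=4$.

For a late letter $\sigma_g$ at target $\tau$, put $(i,j)=(g,\tau)$. For an
early one, put $(i,j)=(6-g,6-\tau)$. We say that the letter lies in
\textbf{slot $j$} of its side, and that it has \textbf{type} $j^-$, $j$ or
$j^+$ according as $i=j-1$, $j$ or $j+1$. The side slots have $1\le j<T$,
and slot $j$ of $X$ is slot $T-j$ of $Y$. A letter may also lie beyond the
side slots, and then it has type $0^+$.

With respect to $Q_X$ and $Q_Y$, a letter $(i,j)$ of $X$ in a side slot has
address $(i,T-j)$, and a letter $(i',j')$ of $Y$ has address $(T-j',i')$. By
the Conflict Lemma, facing sides cannot contain letters of types
\begin{equation}\label{eq:conflict}
j\text{ and }T-j,\qquad j^-\text{ and }(T+1-j)^-,\qquad
j^+\text{ and }(T-1-j)^+
\end{equation}
in their side slots. Applied to $O_X$ and $Q_X$, the same lemma gives the
following.

\begin{remark}\label{rem:middle}
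Suppose that $O_X$ has a 13-swap, a 14-swap or a 15-swap in the middle slot
of target $\tau$. Then $Q_X$ has no $\sigma_\tau$ in the middle slot of
target $\tau+1$, $\tau$ or $\tau-1$, respectively.
\end{remark}

A class \textbf{owns} a slot if a halving swap within the class occurs
there. In any slot at most two classes have points on both sides of the
middle, so by the Conflict Lemma there is at most one owner. An arm is
\textbf{regular} if all its middle slots are owned and, in every slot, each
of its two classes makes either a run (whose first letter is halving) or no
swap at all.

\begin{lemma}[One Flaw Principle]\label{lem:flaw}
Either all arms are regular and exactly one side slot is unowned, or exactly
one arm is irregular and all side slots are owned. An irregular arm has just
one \textbf{flaw}, of one of three kinds: an unowned middle slot; a single
\textbf{stray} swap in a slot that its class does not own; or a
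\textbf{spoiled} slot, where the owner makes equally many halving and
non-halving swaps.
\end{lemma}
\begin{proof}
Score $+1$ for each halving swap within a class, and $-1$ for each other
swap within a class. The total is $40-17=23$. In a reduced word no letter is
repeated immediately. So the owner of a slot scores at most $1$ there, with
equality exactly for a run. Hence 23 slots score $1$, and each of them
contains one run and no other swap within a class. The last slot scores $0$.
It is unowned and has no swap within a class, or it has a run and one stray,
or it is spoiled.
\end{proof}

\subsection{Regular Arms}

We describe a side of a regular arm by listing its runs. A run in slot $j$
is written $j$ if it has length one, $j^-$ or $j^+$ if it has length three
and contains a letter of that type, and $j^\pm$ if it has length five.

\begin{lemma}\label{lem:nine}
If $B$ or $C$ is regular, then its sides form one of the following patterns,
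where $\alpha\in\{3^+,4^-\}$ and $\beta\in\{2^+,3^-\}$.
\[
\begin{array}{|l|cccccccc|}\hline
&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm{V}&\mathrm{VI}
&\mathrm{VII}&\mathrm{VIII}\\ \hline
\text{early}&3^\pm&1,3^\pm&2,3&1,2,3&2^\pm,\alpha&\alpha&2,\alpha&1,2,\alpha\\
\text{late}&1,2,3&2,3&1,3^\pm&3^\pm&\emptyset&2^\pm&1,\beta&\beta\\ \hline
\end{array}
\]
\end{lemma}

The proof follows points 1 and 2 through Table~\ref{tab:runs}; it is given
in Appendix~\ref{app}.

\begin{lemma}\label{lem:ten}
The class $Q_A$ has no $\sigma_3$ in a middle slot. If $A$ is regular, its
two sides are either $(3^\pm)$ and $(1,2,4^\pm)$, or $(1,3^\pm)$ and
$(2,4^\pm)$.
\end{lemma}
\begin{proof}
The class $O_A$ makes six swaps, so its score is even. It owns at least one
slot, and it can own only the middle slots of targets $2,3,4$.

If it owns all three, then by parity it carries the flaw. So $Q_A$ has no
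letter in these slots, and the first claim holds. If it owns two, then by
parity it makes two runs and nothing else. They cannot both have length
three, since two triples of four points share a pair. So one has length
five. If it owns one slot, it makes there a run of length five or all six of
its swaps. In the last two cases some slot contains a 13-swap, a 14-swap and
a 15-swap of $O_A$. That slot has target 3, and Remark~\ref{rem:middle}
gives the first claim.

Let $A$ be regular. Then $O_A$ owns two slots. Reversing the sense of
rotation if necessary, their targets are 3 and 4, and $Q_A$ has middle runs
at $1,2,5$. As in Case 1 of the Appendix, the first two are $M_1M_2$, and
they bring point 1 to position 3. The only way to take it on to position 6
is a late $F_4$. This needs an ascent at 4, so the run at 5 is $M_5$. Now
$M_5F_4$ reverses positions $3,\ldots,6$, so no run at 3 follows. Replacing
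$M_5F_4$ by $F_4M_3$, which has the same effect, gives a word of Case 1 with
the late run $M_3$. Its pattern is I or II, and this is the second claim.
\end{proof}

\subsection{Irregular Arms}

Point 6 makes the letters $\sigma_5\sigma_4\sigma_3\sigma_2\sigma_1$, in
this order. Since the target rises through the middle slots, the following
observation applies to it: if an occurrence of $\sigma_g$ is not early, then
every subsequent $\sigma_{g'}$ with $g'\le g-3$ is late.

\begin{lemma}\label{lem:irr1}
Suppose that the early side of an arm owns slot 1 and faces a run $3^\pm$.
Then neither of the following can hold.
\begin{enumerate}
\item[(i)] The late side does not own slot 1 and has no letter $2^-$.
\item[(ii)] The late side owns slot 1 but neither slot 2 nor slot 3, and if
it owns slot 4 then it has no letter $4^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:conflict}, the early side has no letter $1^+$, $2$ or $3^-$.
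That is, it has no $\sigma_4$. It therefore contains $\sigma_5$ exactly
once, and it leaves points 6 and 5 in positions 5 and 6. Afterwards point 6
makes $\sigma_4\sigma_3\sigma_2\sigma_1$ and point 5, staying behind it,
makes $\sigma_5\sigma_4\sigma_3\sigma_2$. The $\sigma_1$ of point 6 is late.
It is followed by a $\sigma_2$, so its type is not $0^+$. This excludes (i).

Assume (ii). The $\sigma_1$ of point 6 is the last $\sigma_1$ of the word,
so it lies in slot 1, and that slot ends with $\sigma_2$. The slot is
therefore spoiled, and its word is $\sigma_1\sigma_2$. There is no other
flaw, so there is no other late $\sigma_2$ and no late $\sigma_3$. Thus
point 6 makes $\sigma_4\sigma_3\sigma_2$ in the middle, necessarily at
target 3, and point 5 makes $\sigma_5\sigma_4\sigma_3$ in the middle at
target 4. These two runs must be $F'_3$ and $F'_4$. But $F'_3$ leaves in
positions 3 and 5 a pair that it has swapped, and $F'_4$ swaps that pair
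again.
\end{proof}

\begin{lemma}\label{lem:irr2}
The arm $A$ cannot satisfy all of the following conditions. The set of slots
owned by its early side is $\{1,4\}$ or $\{2,4\}$. The set owned by its late
side is $\{1\}$ or $\{2\}$. A side that owns slot 2 has no letter $2^-$. If
the late side owns slot 1, it has no letter $1^+$.
\end{lemma}
\begin{proof}
Each of the points $4,5,6$ must enter the first three positions, so
$\sigma_3$ occurs at least three times. By Lemma~\ref{lem:ten}, and because
neither side owns slot 3, each occurrence has type $2^+$ or $4^-$. A run
contains at most one such letter. A spoiled slot has at most six letters and
contains at most two such letters. So the flaw supplies at most one extra
$\sigma_3$. We go through the four choices of owned slots.

\medskip\noindent\textbf{Case 1: $\{1,4\}$ and $\{1\}$.}
The letter $\sigma_3$ occurs at most twice.

\medskip\noindent\textbf{Case 2: $\{2,4\}$ and $\{1\}$.}
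The flaw must supply a $\sigma_3$, so there is no stray of any other letter.
Hence there is no early $\sigma_5$, and the $\sigma_2$ of point 6 is late.
But the late side has no letter $3^-$, $2$ or $1^+$.

\medskip\noindent\textbf{Case 3: $\{1,4\}$ and $\{2\}$.}
Again the flaw supplies a $\sigma_3$. There is no late $\sigma_1$, so the
$\sigma_4$ of point 6 is early, and its type can only be $1^+$. Thus the
word begins with $L_5$, which gives $123654$, and there is no other early
$\sigma_4$. The $\sigma_3$ of point 5 is then late, and it is followed by
the $\sigma_4$ of point 4. But the late side has no letter $4$ or $3^+$.

\medskip\noindent\textbf{Case 4: $\{2,4\}$ and $\{2\}$.}
Point 6 needs an early $\sigma_5$ or a late $\sigma_1$, so the flaw is a
stray of type $0^+$. Each of the three runs in side slots then contains
$\sigma_3$. So the word has the form $\sigma_5L_4\cdots R_2$ or
$L_4\cdots R_2\sigma_1$. In either form, both $L_4$ and $R_2$ swap points 3
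and 4.
\end{proof}

\subsection{The Rectilinear Crossing Number of $K_{28}$}

\begin{theorem}\label{thm:lower}
$\rcr(K_{28})>7233$.
\end{theorem}
\begin{proof}
We show that $P$ cannot exist, using \eqref{eq:conflict} and the One Flaw
Principle throughout.

\medskip\noindent\textbf{Case 1: $A$ is regular.}
Let $B$ be the arm that faces the run $3^\pm$ of $A$. The early side of $B$
has no letter $2$ or $3^-$, so if $B$ is regular its pattern is VI. The arm
$C$ faces the runs $2$ and $4^\pm$. Its early side has no letter $1$, $3$ or
$2^-$, so if $C$ is regular its pattern is VI or VII.

If $B$ is regular, then its early slot 1 is unowned. So, whether or not $B$
is regular, $C$ is regular and the side slots on both sides of $C$ all have
owners. In particular $C$ owns its early slot 2, and its pattern is VII. Its
late run $\beta$ conflicts with the late run $2^\pm$ of pattern VI. Hence
$B$ is irregular and all side slots are owned.

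Now the early side of $B$ owns slot 1. If $\beta=2^+$, the late side of $B$
owns only slot 1. If $\beta=3^-$, it owns only slot 2 and has no letter
$2^-$. Both contradict Lemma~\ref{lem:irr1}.

\medskip\noindent\textbf{Case 2: $A$ is irregular.}
Then $B$ and $C$ are regular, and together they own the three slots between
them. No late side in Lemma~\ref{lem:nine} owns slot 1 alone. Up to
exchanging $B$ and $C$, this leaves three choices for the slots owned by
their late sides. Let the early side of $A$ be the one facing $B$.

\medskip\noindent\textbf{Subcase 2.1: $\{1,2,3\}$ and $\emptyset$.}
The patterns are I and V. The early side of $A$ owns slot 1 and faces
$3^\pm$. The late side has no letter $4^-$. It owns $\{1,4\}$, or it owns
$\{2,4\}$ and has no letter $2^-$. This contradicts Lemma~\ref{lem:irr1}.

\medskip\noindent\textbf{Subcase 2.2: $\{2,3\}$ and $\{3\}$.}
The patterns are II and either IV or VIII. Again the early side of $A$ owns
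slot 1 and faces $3^\pm$. The late side owns $\{1\}$, or it owns $\{2\}$ and
has no letter $2^-$. This contradicts Lemma~\ref{lem:irr1}.

\medskip\noindent\textbf{Subcase 2.3: $\{1,3\}$ and $\{2\}$.}
The pattern of $B$ is III or VII, with a late letter $3^-$. This conflicts
with VI, so $C$ has pattern VIII. The early side of $A$ owns $\{1,4\}$, or
it owns $\{2,4\}$ and has no $2^-$. The late side owns $\{1\}$ and has no
$1^+$, or it owns $\{2\}$ and has no $2^-$. This contradicts
Lemma~\ref{lem:irr2}.
\end{proof}

\begin{theorem}\label{thm:main}
$\rcr(K_{28})=7234$.
\end{theorem}
\begin{proof}
Aichholzer's collection \cite{Ai} contains a set of 28 points with 7234
crossings (see also \cite{OEIS}). Theorem~\ref{thm:lower} gives the matching
lower bound.
\end{proof}

\section{Asymptotic Lower Bounds}\label{sec:asym}

We show that a set with few crossings nearly splits into three arms. Any
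failure to do so forces edges of low level, and in \eqref{eq:id} these cost
more than can be gained at the high levels.

Let $|P|=n$ be a large multiple of 36, and put $k_0=4n/9$ and $P_0=P$. For
$i=1,\ldots,n/36$, \textbf{step $i$} chooses a generic $\kappa_i$-frame of
$P_{i-1}$, where $\kappa_i=k_0-2i+2$, and deletes its three vertices to give
$P_i$. Write $U_i$ and $e_i$ for the corresponding $U$ and $e$. The
\textbf{cost} of the step is
\[
\gamma_i=\sum_{j=1}^{k_0-2i}(n-2j-4i)\,e_i(j),
\]
and the total cost is $\Gamma=\sum_i\gamma_i$. By the Peeling Lemma,
$D_k(P)\ge\sum_{2i\le k}e_i(k-2i+1)$ for $k\le k_0$. Therefore
\begin{equation}\label{eq:cost}
\sum_{k\le k_0}(n-2k-1)D_k(P)\ge\Gamma .
\end{equation}
It is proved in \cite{ACFLS12} that
$N_k\ge\binom n2-\frac19\sqrt{1-2k/n}\,(5n^2+19n-31)$ for $k_0<k<n/2$.
Together with \eqref{eq:id} and \eqref{eq:cost}, this gives
$\rcr(P)\ge\frac{277}{729}\binom n4+\Gamma-O(n^3)$. The constant that we
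shall prove is less than $0.38004$, so we may assume that
$\Gamma<3\cdot10^{-6}n^4$.

Call step $i$ \textbf{cheap} if $\gamma_i<n^3/200$, and \textbf{expensive}
otherwise. The number $x$ of expensive steps is less than $n/1000$, so more
than $n/40$ steps are cheap.

\subsection{Three Common Directions}

\begin{lemma}\label{lem:directions}
There are directions $\theta_1,\theta_2,\theta_3$ such that the three
sectors of every cheap step contain one each. Moreover, in a cheap step $i$
each sector $S_p$ lies in $J_{\kappa_i}(p)$.
\end{lemma}
\begin{proof}
Let $K_j(\theta)$ be the set of the first $j$ points of $P_{n/36}$ in the
direction $\theta$, and put
\[
d(\theta,\theta')=\sum_{j\le n/4}(5n/6-2j)\,|K_j(\theta)\setminus K_j(\theta')| .
\]
This function satisfies the triangle inequality, and
$d(\theta,\theta+\pi)=n^3/64+O(n^2)$.

We claim that for non-overlapping arcs $[\theta,\theta']$ in $U_i$, the
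values $d(\theta,\theta')$ sum to at most $\gamma_i$. Fix one arc. For
$j\le n/4$, let $j^*$ be the rank in $P_i$, at $\theta$, of the $j$th point
of $P_{n/36}$. Then $j^*\le j+n/12-3i\le|P_i|/3$. So $e_i(j^*)$ counts all
$j^*$-swaps of $P_i$ in $U_i$, and its coefficient in $\gamma_i$ is at least
$5n/6-2j$. If the arc contains $v$ such swaps, the first $j^*$ points of
$P_i$ lose at most $v$ points and gain at most $v$ points along it. Their
intersection with $P_{n/36}$ begins as $K_j(\theta)$ and ends as a subset or
a superset of $K_j(\theta')$. Hence
$|K_j(\theta)\setminus K_j(\theta')|\le v$. As $j\mapsto j^*$ is injective,
the claim follows.

Since $3/200<1/64$, no closed half circle is covered by the sectors of three
cheap steps, or by the set $U_i$ of one cheap step.

Suppose that in a cheap step the arc $J_{\kappa_i}(a)\subseteq H_a$ misses a
point of $S_a$. Then it misses one of the two overlaps in $H_a$. That
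overlap and its two adjacent sectors form a half circle in $U_i$, which is
impossible. This proves the second assertion.

From now on consider only cheap steps. No overlap is covered by the sectors
of two steps. So a sector cannot meet two sectors of another step. Nor can
it lie in an overlap of another step, because the opposite overlap would
then lie in a sector. Hence each sector meets exactly one sector of every
step. The relation of meeting is transitive. Indeed, if $S$ meets $S'$ and
$S''$, while $S''$ misses $S'$, then the arc $S\cup S''$ meets two sectors
of the step of $S'$ and covers an overlap. So the sectors fall into three
families of pairwise intersecting arcs. Each family avoids the other two, so
it has a common point by Helly's theorem on the line.
\end{proof}

\subsection{Labels}

Fix a cheap step $i$ of least cost. Give the points deleted in step $h\le i$
the \textbf{label} $\ell(p)=h$. For $p\in P_i$, let $\rho(p)$ be the least
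of its ranks in $P_i$ in the directions $\theta_1,\theta_2,\theta_3$. If
$\rho(p)\le k_0-2i$, put $\ell(p)=i+\rho(p)$. Otherwise call $p$
\textbf{deep} and put $\ell(p)=k_0$.

List $P$ as $p_1,\ldots,p_n$ by nondecreasing label. At most $3t$ points
have label at most $t$, so $\ell(p_v)\ge\lceil v/3\rceil$. Put
\[
Y=\sum_v\bigl(\ell(p_v)-\lceil v/3\rceil\bigr),\qquad\Delta=Y+xn .
\]

\begin{lemma}\label{lem:labels}
We have $\Delta\le280\,\Gamma/n^2$. The number $z$ of deep points satisfies
$z\le9Y/n<n/100$.
\end{lemma}
\begin{proof}
Counting by thresholds gives $Y=\sum_{1\le j<k_0-i}y(j)$, where
\[
y(j)=\min(3j,|P_i|)-|\{p\in P_i:\ell(p)\le i+j\}| .
\]
For $j\le k_0-2i$, every point of a set $I_p(j)$ of step $i$ has
$\rho\le j$. So $y(j)\le e_i(j)$ by the Peeling Lemma. Thus
$\gamma_i\ge\sum_j\omega(j)y(j)$, where $\omega(j)=n-2j-4i$ for
$j\le k_0-2i$ and $\omega(j)=0$ for larger $j$.

For $j<n/3-i$ we have $\omega(j)>n/7$. On the remaining $n/9$ values of $j$,
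both $\omega$ and $y$ are nonincreasing, and the mean of $\omega$ is at
least $\frac9n(\frac n9-i)(\frac{2n}9-i)\ge\frac{7n}{48}>\frac n7$.
Chebyshev's sum inequality now gives $\gamma_i\ge nY/7$.

So the cheap steps cost at least $n^2Y/280$ in total, and the expensive
steps cost at least $xn^3/200$. This proves the first bound. Each deep point
contributes at least $n/9$ to $Y$, which gives the second.
\end{proof}

\subsection{Edges of High Level}

Fix $k$ with $k_0<k<n/2$ and put $w=n-2k-1$. Call an edge \textbf{high} if
its level exceeds $k$, and let $E=\binom n2-N_k$ be the number of high
edges. They correspond to $j$-swaps for $w$ values of $j$. The degree
inequality used below extends the one that \cite{ACFLS10}, following
\cite{BS}, applies within an arm. The division into blocks is in the spirit
of Welzl \cite{We}.

\begin{lemma}[Block Lemma]\label{lem:block}
Let $0=t_0\le t_1\le\dots\le t_r=n/3$ be integers and put $s_b=t_b-t_{b-1}$.
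Suppose that $s_r\le2n/9$ and that $s_b\le s_r+2$ for all $b$. Then
\begin{equation}\label{eq:block1}
E\le\frac{wn}2+3w\sum_{b<r}t_b+\frac32\sum_bs_b^2+\Delta+O(n).
\end{equation}
If also $t_{r-2}\ge n/36$, then
\begin{equation}\label{eq:block2}
E\le\frac{3wn}2+3w\sum_{b<r}t_b+\frac32\sum_{b\le r-2}s_b^2
+\frac34(s_{r-1}^2+s_r^2)+5\Delta+O(n).
\end{equation}
\end{lemma}
\begin{proof}
Block $b$ consists of the points $p_v$ with $3t_{b-1}<v\le3t_b$. For a point
$p$ in it, write $t(p)=t_{b-1}$, so that $\ell(p)>t(p)$. Let $Z$ be the
union of the last block and all blocks that contain a deep point.

\medskip\noindent\textbf{Predecessors.}
Assign a direction $\theta(p)$ to every point as follows.
\begin{itemize}
\item A point deleted in a cheap step $h\le i$ gets the direction $\theta_s$
in its sector.
\item A point deleted in an expensive step $h\le i$ gets a direction in
which it is first in $P_{h-1}$.
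\item A point of $P_i$ that is not deep gets a direction $\theta_s$
attaining $\rho(p)$.
\item A deep point gets a direction in which at most half of $Z$ precedes
it. One of any two opposite directions will do.
\end{itemize}
Call $q$ a \textbf{predecessor} of $p$ if $pq$ is high and $q$ precedes $p$
at $\theta(p)$. Let $d^-(p)$ count the predecessors of $p$, and let $d^+(p)$
count its other high edges. In a half-turn from $\theta(p)$, swaps with
predecessors lower the rank of $p$, and its other high swaps raise it. For
each $j$, the $j$-swaps of $p$ alternately raise and lower its rank. Hence
\begin{equation}\label{eq:degree}
d^+(p)-d^-(p)\le w,\qquad\text{and so}\qquad E\le\frac{wn}2+\sum_pd^-(p).
\end{equation}

A point $p$ deleted in step $h\le i$ has no predecessor in $P_{h-1}$. This
is clear if the step is expensive. If it is cheap, then $p$ has rank at most
$\kappa_h$ in $P_{h-1}$ at $\theta(p)$, by Lemma~\ref{lem:directions}.
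Rotate so that this rank falls steadily to 1. Then $p$ passes all points of
$P_{h-1}$ in front of it. By repeated use of Remark~\ref{rem:front}, its
rank in $P$ stays at most $k_0$, so none of these edges is high.

Now let $p$ be any point that is not deep. Give each predecessor $q$ a
\textbf{value}: this is $h$ if $q$ is deleted in step $h\le i$, and
otherwise it is $i$ plus the rank of $q$ in $P_i$ at $\theta(p)$. The value
is at least $\ell(q)$ and less than $\ell(p)$. By Remark~\ref{rem:front},
each value occurs at most once, except that a value $h\le i$ may occur twice
if step $h$ is expensive or if $p$ is deleted in an expensive step. An
expensive step $h$ accounts for at most $(n-3h)+3(h-1)<n$ repetitions. So
there are at most $xn$ repetitions over all $p$.

\medskip\noindent\textbf{Proof of \eqref{eq:block1}.}
If block $b$ is not in $Z$, the set of the first $3t_b$ points contains all
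predecessors of its members, and no two members are predecessors of each
other. Summing $d^+-d^-\le w$ over this set shows that at most $3wt_b$ high
edges leave it. So $3w\sum_{b<r}t_b$ bounds the number of predecessors that
lie in an earlier block outside $Z$.

It remains to count, for a point that is not deep, the predecessors in its
own block, and for a deep point, the predecessors in $Z$. In the first case
the values lie strictly between $t(p)$ and $\ell(p)$. So there are at most
$\ell(p)-t(p)$ such predecessors, apart from repetitions. In the second case
there are at most $|Z|/2$, and this too is at most $\ell(p)-t(p)$. Indeed,
if $Z$ is the last block, then $|Z|/2=3s_r/2\le n/9+s_r=k_0-t(p)$. Otherwise
the last block consists of deep points, and $|Z|/2\le z+3<n/9$. Finally,
\[
\sum_p\bigl(\ell(p)-t(p)\bigr)=Y+\frac32\sum_bs_b^2+O(n),
\]
and \eqref{eq:block1} follows from \eqref{eq:degree}.

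\medskip\noindent\textbf{Proof of \eqref{eq:block2}.}
Give colour $s$ to the points that were assigned $\theta_s$ in the first or
third item above. At most $z+3x$ points are uncoloured, and the labels
within a colour are distinct. A predecessor of a coloured point $p$ is
\textbf{foreign} if it does not have the colour of $p$. Let $\Phi$ be the
total number of foreign predecessors, summed over all coloured $p$.

If the value of a predecessor of $p$ is the label of a point of the colour
of $p$, then the predecessor is that point. So if $p$ has the $h$th smallest
label in its colour, it has at most $\ell(p)-h+x$ foreign predecessors.
Summing over $p$ gives
\[
\Phi\le\Bigl(\frac{n^2}6+Y-zk_0\Bigr)-\frac{(n-z-3x)^2}6+xn+O(n)
\le Y+2xn+O(n).
\]

Let $X$ be the set of points of colour $s$, and let $X_b$ be its part in
block $b$. By the ham sandwich theorem, there is a direction $\theta'$ in
the half-turn from $\theta_s$ in which $X$ splits into an initial part $V$
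and a final part $W$ that divide both $X_{r-1}$ and $X_r$ as evenly as
possible.

Fix $j$ with $k<j<n-k$. Before $\theta'$, each $j$-swap between $V$ and $W$
lowers the number of points of $W$ among the first $j$, and only a $j$-swap
with a foreign predecessor can raise that number. After $\theta'$, the same
holds for $V$. So the number of $j$-swaps between $V$ and $W$ is at most
$|X|$ plus the number of $j$-swaps of points of $X$ with foreign
predecessors. Over all $j$ and all three colours, at most $wn+\Phi$ high
edges are cut in this way.

At most $|X_b|^2/4$ edges within $X_b$ are uncut, for $b=r-1,r$. Since the
labels in $X_b$ are distinct, this is at most
$\frac12\sum_{p\in X_b}(\ell(p)-t(p))$. As $t_{r-2}\ge n/36$, every point of
the last two blocks is coloured or deep. For a deep point,
$\frac12(\ell(p)-t(p))\le2n/9$. So in the last two blocks we may replace the
count $\sum(\ell(p)-t(p))$ by half of it, provided that we add
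\[
(wn+\Phi)+\Phi+2nz/9\le wn+4\Delta+O(n).
\]
This gives \eqref{eq:block2}.
\end{proof}

\subsection{The Bound}

\begin{theorem}\label{thm:asym}
\[
\nus\ge\frac{41}{108}+\frac1{331776}
+\frac2{27}\left(\sum_{m=2}^5\frac1{(m^2+m)^3}
+\sum_{m\ge6}\frac1{(m^2+m)(m^2+m-8)^2}\right)>0.380033 .
\]
\end{theorem}
\begin{proof}
Put $u=w/n$. In \eqref{eq:block1} take $r=m$ blocks with
$s_b=\lambda-(r-b)w$, where $\lambda$ is determined by $\sum s_b=n/3$. The
terms before $\Delta$ add up to $n^2f_m(u)$, where
\[
f_m(u)=\frac1{6m}+\frac{mu}2-\frac{(m^3-m)u^2}8 .
\]
In \eqref{eq:block2} take $r=m-2$ blocks, with $s_b=\lambda-(r-b)w$ for
$b\le r-2$, $s_{r-1}=2(\lambda-w)$ and $s_r=2\lambda$, again with
$\sum s_b=n/3$. Call the resulting value $n^2\tilde f_m(u)$. Substitution
gives $\tilde f_6=f_6-u/3+16u^2$ and
\[
f_{m+1}=f_m-\frac{(1-u/u_m)^2}{6(m^2+m)},\qquad
\tilde f_{m+1}=\tilde f_m-\frac{(1-u/\tilde u_m)^2}{6(m^2+m)},
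\]
where $u_m=\frac2{3(m^2+m)}$ and $\tilde u_m=\frac2{3(m^2+m-8)}$.

For $1/48\le u\le1/9$, let $f(u)=f_m(u)$, where $u_m\le u\le u_{m-1}$ and
$3\le m\le6$. For $0<u<1/48$, let $f(u)=\tilde f_m(u)$, where
$\tilde u_m\le u\le\tilde u_{m-1}$ and $m\ge6$. In both ranges the sizes
$s_b$ are nonnegative and increasing, with $s_r\le2n/9$. In the second range
$t_{r-2}\ge n/18$. Rounding each $t_b$ up to an integer preserves the
hypotheses of the Block Lemma. It changes the bounds by $O(n)$, since
$r(s_r+w)=O(n)$.

Extend $f$ by $f_2$ on $[\frac19,\frac13]$ and by
$\frac12-\frac38(1-u)^2$ on $[\frac13,1]$. Then
$\binom n2-N_k=n^2f(u)-D_k+O(n)$ for $k\le k_0$. The weights $w$ in
\eqref{eq:id} sum to $n^2/324+O(n)$ over $u<1/9$, and to $n^2/9216+O(n)$
over $u<1/48$. Hence \eqref{eq:id}, \eqref{eq:cost} and the Block Lemma give
\[
\rcr(P)\ge\Bigl(3-12\int_0^1uf(u)\,du\Bigr)\binom n4
+\Gamma-\Bigl(\frac1{324}+\frac4{9216}\Bigr)n^2\Delta-o(n^4).
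\]
Since $\frac1{324}+\frac4{9216}<\frac1{280}$, Lemma~\ref{lem:labels} shows
that $\Gamma$ outweighs the term in $\Delta$.

If $f$ were equal to $f_2$ on all of $[0,\frac13]$, the coefficient of
$\binom n4$ would be $41/108$. Passing from $f_m$ to $f_{m+1}$ on $[0,u_m]$
adds $u_m^2/(6(m^2+m))$, for $m=2,\ldots,5$. Passing from $f_6$ to
$\tilde f_6$ on $[0,\frac1{48}]$ adds $1/331776$. Passing from $\tilde f_m$
to $\tilde f_{m+1}$ on $[0,\tilde u_m]$ adds $\tilde u_m^2/(6(m^2+m))$, for
$m\ge6$. The sum is the stated constant. Its terms with $m\le11$ already
total more than $0.380033$.
\end{proof}

\section{Conclusion}

\subsection{What Remains}

The value of $\rcr(K_n)$ is now known for all $n\le30$ except $n=29$, and
\[
0.380033<\nus<0.380450 .
\]
The proof of Theorem~\ref{thm:lower} uses only the sequence of orders, so it
also shows that the pseudolinear crossing number of $K_{28}$ is 7234. We
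have not determined $\nus$. Nor have we proved the conjecture of
\cite{ACFLS10}: Lemma~\ref{lem:labels} only shows that a nearly optimal set
comes close to having three arms.

\subsection{Open Problems}

\begin{enumerate}
\item Determine $\rcr(K_{29})$. The Peeling and Conflict Lemmas still apply,
but for odd $n$ there are two kinds of middle swap, and many more patterns
arise.
\item The bound \eqref{eq:block2} cuts each arm lengthwise once. How much
more can be gained from the two-dimensional structure of an arm?
\item The Conflict Lemma is decisive for $K_{28}$ but plays no part in
Section~\ref{sec:asym}. Does the competition between arms raise the lower
bound on $\nus$?
\end{enumerate}

\appendix
\section{Regular Arms of Nine Points}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:nine}]
The outer class makes three swaps and can own only the middle slots of
targets 2 and 3. By regularity it makes one run of length three. So the word
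of the inner class consists of optional early runs at $5,4,3,2$, then middle
runs at $1,2,4$ or at $1,3,4$, then optional late runs at $3,2,1$. By
Remark~\ref{rem:middle}, a middle run at 2 has no $\sigma_3$, and a middle
run at 3 has no $\sigma_2$. No late run reaches position 6, and only the
late run at 3 reaches position 5. We use Table~\ref{tab:runs} throughout.

\medskip\noindent\textbf{Case 1: middle runs at $1,2,4$.}
The run at 1 is not $R_1$, which leaves a descent at 2. The run at 2 is not
$L_2$, which needs an ascent at 1. So these runs are $M_1M_2$. Point 1 is
still first when they begin, because each of $L_2,F_2,F'_2$ would leave the
first entry larger than the third. Thus $M_1M_2$ brings point 1 to position
3. The run at 4 must take it to position 6, so that run is
\[
F_4:\ pq1rst\longrightarrow pqstr1,\qquad r<s,\ r<t .
\]
If $r\ne2$, the late run at 3 must carry point 2 from position 2 to position
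5. It is then $F_3$, which needs $s<r$. Hence $r=2$.

So the early runs carry point 2 from position 2 to position 4, by $F'_3$,
$L_3$ or $R_2$. No run at 2 can follow $F'_3$ or $L_3$, and no run at 3 can
precede $R_2$. Before this, the optional runs at 5 and 4 turn $3456$ into an
order $uvwt$, and we need $u<v$. The possibilities are:
\[
\begin{array}{|l|cccccc|}\hline
\text{runs at }5,4&\text{none}&M_5&M_4&M_5M_4&L_5\text{ or }R_4&F_4\\ \hline
uvwt&3456&3465&3546&3645&3654&5643\\ \hline
\end{array}
\]
After the middle runs, points 2 and 1 are in their final positions, and the
late runs must turn the first four entries into $6543$.

Suppose that $F'_3$ is used. Then $v<w$, and the four entries are
$wvut=5436$ or $6435$. All remaining swaps involve one point, so the late
runs are $M_3M_2M_1$ or $M_3M_2$. These are patterns I and II.

Suppose that $L_3$ or $R_2$ is used; this is the run $\alpha$. The four
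entries $vuwt$ are, in the order of the table,
\[
4356,\quad4365,\quad5346,\quad6345,\quad6354,\quad6543 .
\]
The last needs no late run and gives pattern V. In the others, point 3 must
go from position 2 to position 4. This takes $L_3$, $R_2$ or $F'_2$ as the
first late run, and each of them needs an ascent at 3. That excludes $4365$
and $6354$. For $4356$ the run must be $F'_2$, since $L_3$ and $R_2$ give
$4653$, which no run at 1 can complete. This is pattern VI. For $5346$ and
$6345$, the run $F'_2$ would swap the first and third entries a second time.
So the run is $L_3$ or $R_2$, which is $\beta$, and for $5346$ it is
followed by $M_1$. These are patterns VII and VIII.

\medskip\noindent\textbf{Case 2: middle runs at $1,3,4$.}
The run at 3 is $M_3$, since $R_3$ leaves a descent at 4. The run at 4 must
bring point 1 to position 6, and it cannot be $F_4$, which needs an ascent
at 3. So it is $R_4$ or $F'_4$, and point 1 is in position 3 just before
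$M_3$. An early run at 2 that moves point 1 either leaves a descent at 1 or
puts that point in position 4. Hence the run at 1 is $R_1$, and there is no
early run at 2. We have
\[
R_1M_3:\ 1pqrst\longrightarrow qpr1st,\qquad p<q .
\]
An early $L_3$ or $F'_3$ would make $p>q$. So either $p=2$, or point 2 was
moved by an early $F_3$ and $s=2$. In particular $r\ne2$. The run $F'_4$
would leave $r$ in position 5 and a descent at 3, so that $r$ could never
move again. Hence the run at 4 is $R_4$, and it gives $qprts1$.

If $p=2$, a late $F_3$ must carry point 2 to position 5. This gives $qtsr21$
with a descent at 2, and only $M_1$ can follow. So the early runs end in
$125346$ or $126345$. These orders have no decreasing triple, so all early
runs have length one. They are $M_4M_3$ or $M_5M_4M_3$, and the patterns are
III and IV.

If $s=2$, the early $F_3$ acted on $12rpqt$ with $r<p<q$. So there was no
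early run at 4, and this order is $123456$ or, after $M_5$, $123465$. The
middle runs end in $543621$ or $643521$, and we obtain patterns I and II
again.
\end{proof}

\end{document}
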